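\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Rdd}{\mathbb{R}^{2d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mop}{M_{op}^*}

\begin{document}

\title[On accumulated Cohen class distributions]{On the convergence of
accumulated Cohen class distributions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luef and Skrettingland showed that the accumulated Cohen class distribution
of a mixed-state localization operator approximates the characteristic
function of its domain, and they found the sharp rate. We give a short,
self-contained proof of their three main theorems. The $L^1$-error depends
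affinely on the weights given to the eigenfunctions, and a termwise
comparison of two choices of weights reduces it to the error of an ordinary
mollification. The three theorems then follow from three elementary facts
about the translates of a set. We do not count eigenvalues, use the calculus
of operator convolutions, or make geometric estimates near the boundary. The
lower bound extends from balls to the dilates of every bounded set of
positive measure.
\end{abstract}

\maketitle

\section{Introduction}

The accumulated spectrogram of Abreu, Gr\"ochenig and Romero \cite{AGR}
approximately recovers a region of phase space from the leading
eigenfunctions of its localization operator, and Abreu, Pereira and Romero
\cite{APR} determined the order of the error. Luef and Skrettingland
\cite{LS} carried these results over from a single window to an arbitrary
density operator. This note derives the main theorems of \cite{LS} from one
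short argument.

We first introduce the objects involved. Let $S$ be a \emph{density operator},
i.e.\ a positive operator on $L^2(\Rd)$ with $\tr(S)=1$. For
$z=(x,\omega)\in\Rdd$ put $\pi(z)\psi(t)=e^{2\pi i\omega\cdot t}\psi(t-x)$ and
\[
 S_z=\pi(z)S\pi(z)^*,\qquad
 Q_S(\psi)(z)=\inner{S_z\psi}{\psi},\qquad
 \tilde S(z)=\tr(SS_z).
\]
The function $Q_S(\psi)$ is the \emph{Cohen class distribution} of $\psi$. In
the notation of quantum harmonic analysis \cite{Werner} used in \cite{LS},
these two functions are $\check S\star(\psi\otimes\psi)$ and $S\star\check S$.

By a \emph{domain} we mean any measurable $\Omega\subset\Rdd$ with
$0<|\Omega|<\infty$. This includes the compact domains of \cite{LS}, apart
from null sets, for which there is nothing to prove. The
\emph{mixed-state localization operator} of $\Omega$ is the weak integral
\[
 \chi_\Omega\star S=\int_\Omega S_z\,dz .
\]
Let $A=\lceil|\Omega|\rceil$, and let $h_1,\dots,h_A$ be any orthonormal
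eigenfunctions belonging to the $A$ largest eigenvalues of this operator. The
\emph{accumulated Cohen class distribution} is
\[
 \rho_\Omega^S=\sum_{k=1}^{A}Q_S(h_k).
\]

The first result, \cite[Thm.~1.1]{LS}, concerns large dilates of a domain.

\begin{thm}[Asymptotic convergence]\label{thm:asymptotic}
For every density operator $S$ and every domain $\Omega$,
\[
 \lim_{R\to\infty}\|\rho^S_{R\Omega}(R\,\cdot)-\chi_\Omega\|_{L^1}=0 .
\]
\end{thm}

For a fixed domain the error is measured by the \emph{perimeter}
\[
 |\partial\Omega|=\sup\Big\{\int_\Omega\operatorname{div}F\,dz:
 F\in C_c^1(\Rdd,\Rdd),\ |F|\le1\Big\}
\]
and by the moment $\|S\|_{\Mop}^2=\int\tilde S(u)|u|\,du$. The density
operators for which this moment is finite form the class $\Mop$. The next
statement contains both \cite[Thm.~1.2]{LS} and \cite[Thm.~6.1]{LS}.

\begin{thm}[Non-asymptotic convergence]\label{thm:nonasymptotic}
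Let $S\in\Mop$ and let $\Omega$ be a domain of finite perimeter. Then
\begin{equation}\label{eq:L1}
 \|\rho_\Omega^S-\chi_\Omega\|_{L^1}\le1+\|S\|_{\Mop}^2|\partial\Omega| .
\end{equation}
If moreover $\|S\|_{\Mop}^2|\partial\Omega|\ge1$, then for all $\delta>0$
\[
 \big|\{z:|\rho_\Omega^S(z)-\chi_\Omega(z)|>\delta\}\big|
 \le\frac{2}{\delta^2}\|S\|_{\Mop}^2|\partial\Omega| .
\]
\end{thm}

The order of \eqref{eq:L1} cannot be improved. For $\Omega=B(0,1)$ the
following is \cite[Thm.~1.3]{LS}.

\begin{thm}[Sharpness]\label{thm:sharp}
Let $S\in\Mop$ and let $\Omega$ be a bounded domain of finite perimeter. There
are constants $C_1,C_2>0$ such that
\[
 C_1R^{2d-1}\le\|\rho^S_{R\Omega}-\chi_{R\Omega}\|_{L^1}\le C_2R^{2d-1}
 \qquad\text{for } R\ge1 .
\]
The lower bound holds for every density operator and every bounded domain.
\end{thm}

Let us compare our proof with the earlier ones. In \cite{AGR,LS}, asymptotic
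convergence is deduced from an estimate for the number of eigenvalues near
$1$, and the level set bound needs in addition a division of the spectrum into
three ranges. The convergence theorem of Katori, Lazag and Shirai \cite{KLS}
for determinantal processes also counts eigenvalues. The simplest earlier
argument that we know is the proof of the sharp $L^1$-rate in \cite{APR},
adapted to density operators in \cite[Sec.~6]{LS} and to the trace norm in
\cite{DLS}. With $T=\chi_\Omega\star S$, it evaluates the projection functional
$\tr(T)-\tr(T^2)$ as a double integral, and relates this functional to the
error by two chains of eigenvalue inequalities. For the lower bound it then
needs the method of De Mari, Feichtinger and Nowak \cite{DFN}: in \cite{LS},
continuity is used to bound $\tilde S$ from below by the autocorrelation of a
small ball, and intersections of balls are estimated in a shell around the
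boundary.

We make two changes. First, $\rho_\Omega^S$ and the mollification
$\chi_\Omega*\tilde S$ are both weighted sums of the functions $Q_S(h_k)$, and
a single formula gives the distance from every such sum to $\chi_\Omega$.
Reading it term by term yields a two-sided estimate
(proposition~\ref{prop:comparison}) that implies all three theorems. This
estimate is implicit in the argument of \cite{APR}; our contribution is its
direct derivation and its use in place of all eigenvalue counting. Second, the
geometric part of the lower bound is replaced by the triangle inequality: a
bounded set leaves itself after enough equal translations, so one translation
must already displace a definite part of it. The only fact from time-frequency
analysis that we quote is Moyal's identity.

\section{Preliminaries}

\subsection{Density operators}
Moyal's identity \cite[Thm.~3.2.1]{Gro} states that
\[
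 \int_{\Rdd}|\inner{\psi}{\pi(z)\varphi}|^2\,dz=\|\psi\|_{L^2}^2\|\varphi\|_{L^2}^2
 \qquad\text{for }\psi,\varphi\in L^2(\Rd).
\]
Let $\{\varphi_j\}$ be an orthonormal eigenbasis of $S$, with eigenvalues
$s_j\ge0$ summing to $1$. Then
$Q_S(\psi)(z)=\sum_js_j|\inner{\psi}{\pi(z)\varphi_j}|^2$. Hence, for every
$\psi$ and every orthonormal basis $\{e_k\}$,
\begin{equation}\label{eq:moyal}
 Q_S(\psi)\ge0,\qquad
 \int_{\Rdd}Q_S(\psi)\,dz=\|\psi\|_{L^2}^2,\qquad
 \sum_kQ_S(e_k)(z)=\tr(S_z)=1 .
\end{equation}
In particular $\tilde S=\sum_js_jQ_S(\varphi_j)$ is a probability density on
$\Rdd$.

\subsection{Translates of a domain}
We write $\Delta_\Omega(u)=\|\chi_\Omega(\cdot-u)-\chi_\Omega\|_{L^1}$ for
$u\in\Rdd$. Each part of the next lemma will account for one of the theorems.
All three parts are classical: for (ii) see e.g.\ \cite{Gal}, and (iii) is the
usual subadditivity argument for moduli of continuity.

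\begin{lem}\label{lem:translates}
Let $\Omega$ be a domain.
\begin{itemize}
\item[(i)] $\Delta_\Omega\le2|\Omega|$, and $\Delta_\Omega(u)\to0$ as $u\to0$.
\item[(ii)] If $\Omega$ has finite perimeter, then
$\Delta_\Omega(u)\le|u|\,|\partial\Omega|$.
\item[(iii)] If $\Omega$ has finite diameter $L$, then
$\Delta_\Omega(u)\ge2|\Omega|\,|u|/(|u|+L)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The bound is clear, and translation is continuous in $L^1$.

(ii) For real $\phi\in C_c^1(\Rdd)$ with $|\phi|\le1$,
\[
 \int_{\Rdd}\big(\chi_\Omega(z-u)-\chi_\Omega(z)\big)\phi(z)\,dz
 =\int_0^1\!\!\int_\Omega\operatorname{div}_z\big(\phi(z+tu)\,u\big)\,dz\,dt
 \le|u|\,|\partial\Omega| .
\]
Take the supremum over $\phi$.

(iii) Let $u\ne0$ and $m=\lfloor L/|u|\rfloor+1$. Since $m|u|>L$, the sets
$\Omega$ and $\Omega+mu$ are disjoint. By the triangle inequality,
$2|\Omega|=\Delta_\Omega(mu)\le m\Delta_\Omega(u)\le(1+L/|u|)\Delta_\Omega(u)$.
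\end{proof}

\section{The eigenfunctions of mixed-state localization operators}

Fix $S$ and $\Omega$, and let $T=\chi_\Omega\star S$. Since
$\inner{T\psi}{\psi}=\int_\Omega Q_S(\psi)\,dz$, it follows from
\eqref{eq:moyal} that $0\le T\le I$ and $\tr(T)=|\Omega|$. So $T$ is compact,
and we may extend $h_1,\dots,h_A$ to an orthonormal basis $\{h_k\}_{k\ge1}$
with $Th_k=\lambda_kh_k$. Here $\lambda_k\in[0,1]$, $\sum_k\lambda_k=|\Omega|$,
and $\lambda_1\ge\dots\ge\lambda_A\ge\lambda_k$ for $k>A$. The non-negative
functions $q_k=Q_S(h_k)$ satisfy
\begin{equation}\label{eq:q}
 \sum_kq_k=1,\qquad
 \int_\Omega q_k\,dz=\lambda_k,\qquad
 \int_{\Rdd\setminus\Omega}q_k\,dz=1-\lambda_k .
\end{equation}
Giving them the weights $\lambda_k$ produces a mollification of $\chi_\Omega$,
as was observed in \cite[Lem.~4.1]{AGR} and \cite[Prop.~3.2]{LS}:
\begin{equation}\label{eq:mollify}
 \sum_k\lambda_kq_k(z)=\sum_k\inner{Th_k}{S_zh_k}
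 =\int_\Omega\tr(S_zS_w)\,dw=\chi_\Omega*\tilde S(z).
\end{equation}
The sum and the integral may be interchanged because
$\sum_k|\inner{S_wh_k}{S_zh_k}|\le\tr(S^2)$ by Cauchy--Schwarz. The last step
is $\tr(S_zS_w)=\tilde S(z-w)$, which follows by conjugating with $\pi(w)$.

\begin{lem}\label{lem:weights}
For any weights $c_k\in[0,1]$,
\[
 \Big\|\sum_kc_kq_k-\chi_\Omega\Big\|_{L^1}
 =\sum_k\big[c_k(1-\lambda_k)+(1-c_k)\lambda_k\big].
\]
\end{lem}

\begin{proof}
Since $\sum_kq_k=1$, the function $|\sum_kc_kq_k-\chi_\Omega|$ equals
$\sum_kc_kq_k$ outside $\Omega$ and $\sum_k(1-c_k)q_k$ on $\Omega$. Integrate
these non-negative series using \eqref{eq:q}.
\end{proof}

\section{Convergence of accumulated Cohen class distributions}

Let $\mathcal E(\Omega)=\|\chi_\Omega*\tilde S-\chi_\Omega\|_{L^1}$ be the
mollification error.

\begin{prop}\label{prop:comparison}
For every density operator $S$ and every domain $\Omega$,
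\[
 \tfrac12\mathcal E(\Omega)\le\|\rho_\Omega^S-\chi_\Omega\|_{L^1}
 \le\mathcal E(\Omega)+1 .
\]
\end{prop}

\begin{proof}
We apply lemma~\ref{lem:weights} to two summable sequences of weights. The
weights $p_k=1$ for $k\le A$ and $p_k=0$ for $k>A$ give $\rho_\Omega^S$, and
the $k$th term of the error is $1-\lambda_k$ or $\lambda_k$. The weights
$\lambda_k$ give $\chi_\Omega*\tilde S$ by \eqref{eq:mollify}, and the $k$th
term is $2\lambda_k(1-\lambda_k)$. The former term is at least half the
latter, which is the lower bound.

For the upper bound, note that $p_k-\lambda_k$ and $\lambda_k-\lambda_A$ are
both non-negative for $k\le A$ and both non-positive for $k>A$. Subtracting
the two errors therefore gives
\[
 \|\rho_\Omega^S-\chi_\Omega\|_{L^1}-\mathcal E(\Omega)
 =\sum_k(p_k-\lambda_k)(1-2\lambda_k)
 \le(1-2\lambda_A)\sum_k(p_k-\lambda_k)\le1,
\]
because $\sum_k(p_k-\lambda_k)=A-|\Omega|\in[0,1)$.
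\end{proof}

\begin{rem}
The comparison with $\lambda_A$ is the standard proof of the bathtub principle
\cite[Thm.~1.14]{LL}, and the same threshold is used in Step~2 of the proof in
\cite{APR}. One has $\mathcal E(\Omega)=2\tr(T-T^2)$, so the lower bound is the
inequality from which the sharpness proofs of \cite{APR,LS} start, and the
upper bound corresponds to the trace norm estimate of \cite{DLS}.
\end{rem}

No operators appear from here on. In the formula
\[
 \chi_\Omega*\tilde S(z)-\chi_\Omega(z)
 =\int_{\Rdd}\tilde S(u)\big(\chi_\Omega(z-u)-\chi_\Omega(z)\big)\,du
\]
the integrand does not change sign when $z$ is fixed. Tonelli's theorem thus
gives $\mathcal E(\Omega)=\int\tilde S(u)\Delta_\Omega(u)\,du$, and after a
change of variables
\begin{equation}\label{eq:E}
 \mathcal E(R\Omega)=R^{2d}\int_{\Rdd}\tilde S(u)\,\Delta_\Omega(u/R)\,du
 \qquad\text{for }R>0 .
\end{equation}

\subsection{Asymptotic convergence}

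\begin{proof}[Proof of theorem~\ref{thm:asymptotic}]
By proposition~\ref{prop:comparison} and \eqref{eq:E},
\[
 \|\rho^S_{R\Omega}(R\,\cdot)-\chi_\Omega\|_{L^1}
 =R^{-2d}\|\rho^S_{R\Omega}-\chi_{R\Omega}\|_{L^1}
 \le R^{-2d}+\int_{\Rdd}\tilde S(u)\Delta_\Omega(u/R)\,du .
\]
The integral tends to $0$ by lemma~\ref{lem:translates}(i) and dominated
convergence.
\end{proof}

\subsection{Non-asymptotic convergence}

\begin{proof}[Proof of theorem~\ref{thm:nonasymptotic}]
Proposition~\ref{prop:comparison}, \eqref{eq:E} and
lemma~\ref{lem:translates}(ii) give
\begin{equation}\label{eq:upper}
 \|\rho^S_{R\Omega}-\chi_{R\Omega}\|_{L^1}
 \le1+R^{2d-1}\|S\|_{\Mop}^2|\partial\Omega| ,
\end{equation}
and $R=1$ is \eqref{eq:L1}. If $\|S\|_{\Mop}^2|\partial\Omega|\ge1$, Markov's
inequality then bounds the measure of the level set by
$2\delta^{-1}\|S\|_{\Mop}^2|\partial\Omega|$. This is stronger than the claim
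for $\delta<1$. For $\delta\ge1$ the set is empty, since
$0\le\rho_\Omega^S\le1$ by \eqref{eq:q}.
\end{proof}

\section{Sharpness of the rate}

\begin{proof}[Proof of theorem~\ref{thm:sharp}]
The upper bound is \eqref{eq:upper}, with
$C_2=1+\|S\|_{\Mop}^2|\partial\Omega|$. Now let $S$ be any density operator and
$\Omega$ any domain of finite diameter $L$. By
proposition~\ref{prop:comparison}, \eqref{eq:E} and
lemma~\ref{lem:translates}(iii),
\begin{equation}\label{eq:lower}
 \|\rho^S_{R\Omega}-\chi_{R\Omega}\|_{L^1}
 \ge R^{2d-1}\,|\Omega|\int_{\Rdd}\tilde S(u)\,\frac{|u|}{L+|u|/R}\,du .
\end{equation}
The integral increases with $R$, and it is positive because $\tilde S$ is a
probability density. So we may take for $C_1$ the right-hand side at $R=1$.
\end{proof}

\begin{rem}
By monotone convergence, the integral in \eqref{eq:lower} tends to
$L^{-1}\int\tilde S(u)|u|\,du$ as $R\to\infty$. Hence the hypothesis on $S$ is
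also necessary: for a bounded domain of finite perimeter,
$\|\rho^S_{R\Omega}-\chi_{R\Omega}\|_{L^1}=O(R^{2d-1})$ if and only if
$S\in\Mop$.
\end{rem}

\end{document}
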